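# Exact current fluctuations in the multispecies weakly asymmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint fluctuations of the integrated currents in the weakly asymmetric exclusion process with $N+1$ species on the infinite line. Each half-line is prepared in a stationary state with arbitrary positive densities. We first prove a contour-integral formula for the joint $q$-moments of the currents, valid at any time and any partial asymmetry. We then prove that all rescaled joint cumulants converge in the weakly asymmetric limit. Their generating function is fixed by a chain of quadratic Wiener–Hopf equations, which reduces to one scalar Riemann–Hilbert problem. The scaling variable $\omega$ of the symmetric model becomes a rational function with $2N$ poles. Cantini's formula is recovered at vanishing asymmetry, and that of Krajenbrink and Le Doussal at $N=1$.

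## 1 Introduction

The integrated current of an exclusion process is one of the few time-dependent observables whose full statistics can be computed away from equilibrium. For the symmetric process (SSEP) on the line, Derrida and Gerschenfeld obtained it by Bethe ansatz [2]. The problem is governed by a quadratic Wiener–Hopf equation [4], which follows from macroscopic fluctuation theory (MFT) [3] by inverse scattering [5]. Related equations describe the currents through several points [6].

Krajenbrink and Le Doussal [7] treated the weakly asymmetric process (WASEP), starting from a Fredholm determinant of Aggarwal [8]. A weakly asymmetric zero-range process has since been solved as well [9]. All these results concern a single species.

Cantini [1] solved the MFT of the SSEP with species $0,\dots,N$. Let $C_\alpha(t)$ be the net number of particles of species $\alpha$ transferred from $x\le0$ to $x>0$. For initial densities $\boldsymbol\rho_L,\boldsymbol\rho_R$, his result is

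$$
\log\big\langle e^{\sum_\alpha\lambda_\alpha C_\alpha}\big\rangle\simeq\frac{\sqrt t}{\pi}\int_{\mathbb R}\log(1+\omega_{\rm s}e^{-k^2})\,dk,\qquad
\omega_{\rm s}=\sum_{\alpha}\rho_{L,\alpha}e^{\lambda_\alpha}\sum_\beta\rho_{R,\beta}e^{-\lambda_\beta}-1. \tag{1}
$$

He asked how a weak asymmetry changes these statistics, and whether one scaling variable still suffices.

We answer this for the multispecies WASEP with ordered species. A pair $(\alpha,\beta)$ on sites $(x,x+1)$ is exchanged at rate $p_+=1+\varepsilon\nu$ if $\alpha>\beta$, and at rate $p_-=1-\varepsilon\nu$ if $\alpha<\beta$. Reversing the labels changes the sign of $\nu$, so we take $\nu>0$. The observation time is $t=T/\varepsilon^2$.

Initially the two half-lines are independent. Each carries the restriction of the translation-ergodic stationary state [12,13], with positive densities $\boldsymbol\rho_L$ or $\boldsymbol\rho_R$. For $\nu=0$ this is the initial condition of [1], and for $N=1$ it is that of [7].

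In all other cases the stationary states are not product measures, and the relabelling symmetry behind (1) is lost. Merging species gives the law of each $J_k=\sum_{\alpha\ge k}C_\alpha$ separately. To our knowledge their joint statistics were not known. The coloured moment formulas of [10,11] concern ordered incoming colours.

**Main results.** For $s=L,R$ and $1\le k\le N$, put $r_{s,k}=\sum_{\alpha\ge k}\rho_{s,\alpha}$. Set $M=2N+1$ and

$$
\tau=4\nu^2T,\qquad E(y)=e^{-\tau y(1-y)}, \tag{2}
$$

$$
g_k=\frac{(1-r_{R,k})\,y}{y-r_{R,k}},\qquad g_{N+1}=1,\qquad g_{N+1+k}=\frac{r_{L,k}(1-y)}{r_{L,k}-y}. \tag{3}
$$

Take two upward vertical lines in $0<\operatorname{Re}y<1$: $\Gamma_L$ to the left of $\frac12$ and of all the $r_{s,k}$, and $\Gamma_R$ to their right. Let $\Gamma_j=\Gamma_R$ for $j\le N$ and $\Gamma_j=\Gamma_L$ for $j>N$.

The unknowns are constants $\zeta,c_0,\dots,c_N$, with the index of $c$ read modulo $N+1$, and functions $X_j,Y_j$ for $0\le j\le M$. We require $X_{j-1}$ to be holomorphic to the right of $\Gamma_j$ and $Y_j$ to its left, both Hölder continuous up to the boundary on the Riemann sphere. With $X_M\equiv1$ and $Y_0\equiv e^{\lambda_0}$, the equations are

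$$
X_{j-1}Y_j-X_jY_{j-1}=c_j\,g_jE\quad\text{on }\Gamma_j,\qquad 1\le j\le M, \tag{4}
$$

$$
Y_\alpha(0)=e^{\lambda_\alpha},\quad X_{N+1+\alpha}(1)=1\quad(0\le\alpha\le N),\qquad X_0(1)=1,\quad Y_M(0)=e^{\lambda_N}, \tag{5}
$$

$$
\bar X_{\alpha-1}\bar Y_\alpha-\bar X_\alpha\bar Y_{\alpha-1}=\zeta c_\alpha,\qquad \alpha\in\mathbb Z/(N+1). \tag{6}
$$

Here $\bar X_\alpha=X_\alpha(1)$ and $\bar Y_\alpha=Y_{N+1+\alpha}(0)$ for $0\le\alpha\le N$.

**Theorem 1.** *The system (4)–(6) has exactly one solution that is analytic near $\boldsymbol\lambda=0$ and reduces there to $X_j=Y_j=1$, $c_\alpha=0$, $\zeta=\operatorname{erfc}(\sqrt\tau/2)$. There is an analytic function $F(\boldsymbol\lambda)$, vanishing when all the $\lambda_\alpha$ are equal, such that*

$$
c_k=(e^{\lambda_k}-e^{\lambda_{k-1}})\exp\Big(2\nu\sum_{\alpha\ge k}\partial_{\lambda_\alpha}F\Big),\qquad 1\le k\le N. \tag{7}
$$

*It generates all the joint cumulants:*

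$$
\lim_{\varepsilon\to0}\varepsilon\,\langle C_{\alpha_1}\cdots C_{\alpha_m}\rangle_c=\partial_{\lambda_{\alpha_1}}\cdots\partial_{\lambda_{\alpha_m}}F(0). \tag{8}
$$

**Theorem 2.** *Suppose that $r_{L,k}\ne r_{R,l}$ for all $k,l$. Deform the line $\operatorname{Re}y=\frac12$, within a compact set and between $\Gamma_L$ and $\Gamma_R$, into a smooth contour $\Gamma$ with the $r_{R,k}$ on its left and the $r_{L,k}$ on its right. For small $\boldsymbol\lambda$, the system reduces to finitely many scalar equations and the Riemann–Hilbert problem on $\Gamma$*

$$
e^{-\lambda_0}X_0Y_M=1+\omega E,\qquad
\omega(y)=\frac{y(1-y)P(y)}{\prod_{k=1}^N(y-r_{L,k})(y-r_{R,k})}, \tag{9}
$$

*where $P$ is a polynomial of degree at most $2N-2$. Moreover,*

$$
\partial_TF=\frac{\nu}{i\pi}\int_\Gamma\log\big(1+\omega(y)\,e^{-4\nu^2Ty(1-y)}\big)\,dy. \tag{10}
$$

*As $\nu\to0$, to every order in $\boldsymbol\lambda$, one has $\omega(\infty)\to\omega_{\rm s}$ and $F\to\frac{\sqrt T}{\pi}\int_{\mathbb R}\log(1+\omega_{\rm s}e^{-k^2})\,dk$.*

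Theorem 1 includes coinciding densities. Both theorems are proved from the microscopic dynamics, without assuming MFT.

Section 2 derives the exact moment formula. Section 3 takes its weakly asymmetric limit and proves the theorems, and Section 4 concludes. Appendix A works out the case $N=1$, and Appendix B justifies the expansion of the contour integrals.

## 2 Joint $q$-moments of the currents

In this section $t$ and $q=p_-/p_+\in(0,1)$ are arbitrary. We build on Schütz's duality [14] and on the contour integrals of [15,16]. Multispecies dualities are known [17]. Here we package the species so that the dual process has only one, and then average exactly over the stationary states.

Let $\sigma_x$ be the species at site $x$. Define heights by $h_k(0)=J_k$ and $h_k(x-1)-h_k(x)=\mathbf 1_{\sigma_x\ge k}$. Introduce variables with $u_lu_k=qu_ku_l$ for $k<l$, and set

$$
Z(x)=\sum_{k=1}^Nu_k\,q^{h_k(x)},\qquad U=\sum_{k=1}^Nu_k .
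$$

Let $A_x$ and $B_x$ be the parts of $Z(x)$ with $k\le\sigma_x$ and $k>\sigma_x$. Then

$$
Z(x)=A_x+B_x,\qquad Z(x-1)=qA_x+B_x,\qquad B_xA_x=qA_xB_x. \tag{11}
$$

We work with formal series in the $u_k$. The function $\exp_q(v)=\sum_ne_nv^n$, with $e_n=q^{n(n-1)/2}/(q;q)_n$, has the standard properties

$$
\exp_q(v)=(1+v)\exp_q(qv),\qquad \exp_q(a+b)=\exp_q(b)\exp_q(a)\ \text{ if }ba=qab. \tag{12}
$$

Put $\theta_{s,k}=r_{s,k}/(1-r_{s,k})$ and

$$
g^L_k=\frac{\theta_{L,k}}{\theta_{L,k}+z},\qquad g^R_k=\frac{qz}{\theta_{R,k}+qz},\qquad \xi=\frac{1-z}{1-qz},
$$

$$
E_t(z)=e^{t(p_+/\xi+p_-\xi-p_+-p_-)}=\exp\Big[t(p_+-p_-)\Big(\frac1{1-z}-\frac1{1-qz}\Big)\Big].
$$

Let $V(f)$ be noncommuting symbols, linear in the rational function $f$ and commuting with the $u_k$. Define

$$
I_t[V(f_1)\cdots V(f_n)]=\oint\!\cdots\!\oint\prod_{i<j}\frac{z_j-z_i}{z_j-z_i/q}\prod_if_i(z_i)E_t(z_i)\frac{dz_i}{2\pi i z_i}. \tag{13}
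$$

The contour of $z_i$ consists of a very small circle around $1$ and a convex loop $D_i$ around $0$ in $\operatorname{Re}z<q/2$. The loop $D_i$ lies inside $qD_{i+1}$. Poles of $f_i$ at $-\theta_{L,k}$ lie outside $D_i$, and poles at $-\theta_{R,k}/q$ lie inside. Such loops exist because, in every word below, poles of the first kind precede those of the second.

**Proposition 3.** *With $\Pi_s=\exp_q(u_NV(g^s_N))\cdots\exp_q(u_1V(g^s_1))$, one has at time $t$*

$$
\big\langle\exp_q Z(0)\big\rangle=I_t\big[\Pi_L\,\exp_q(UV(1))^{-1}\,\Pi_R\big]. \tag{14}
$$

**Three rules.** The proof uses the following properties of (13).

(a) Inside $I_t$ one has $V(zf)V(f)=qV(f)V(zf)$, as for Hall–Littlewood vertex operators [18]. Indeed, the factor $z_i-qz_{i+1}$ removes the pole between the two variables. Their contours can then be made equal, and the integrand is antisymmetric.

(b) If $f$ is holomorphic inside $D_1$ and vanishes to order at least $d$ at $1$, then $I_t[V(f)S]=f(0)I_t[S]+O(t^{d+1})$ for any word $S$. Up to order $t^d$, the only enclosed pole of $z_1$ is $0$.

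(c) Suppose $f$ has no pole outside its contour, vanishes at $\infty$, and vanishes to order at least $d$ at $1/q$. If the letters of $S$ have poles of order at most $d$ at $1$, then $I_t[SV(f)]=O(t^{d+1})$.

To prove (c), send the contour of $z_n$ to infinity. Up to order $t^d$, only the poles $z_n=z_i/q$ with $z_i$ near $1$ are met. In each residue, $E_t(z_i)E_t(z_i/q)$ and $f_i(z_i)f(z_i/q)$ are regular at $z_i=1$. The new poles at $z_i=z_j$ are cancelled by the numerator of (13). Hence the $z_i$ integral vanishes.

**Duality.** First take a deterministic initial state with $\sigma_x=N$ for $x\le-d$ and $\sigma_x=0$ for $x>d$.

An exchange on $(x,x+1)$ affects only $A_x$ and $A_{x+1}$ among the $A$'s. Let $A'$ be the part of $Z(x+1)$ with $k\le\min(\sigma_x,\sigma_{x+1})$, and $A''$ the part with $\min<k\le\max$. The pair $(A_x,A_{x+1})$ jumps from $(qA'+A'',A')$ to $(qA',A'+A'')$ at rate $p_+$, and back at rate $p_-$.

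The product $A_xA_{x+1}$ is therefore unchanged. The generator of the bond maps both $A_x$ and $-A_{x+1}$ to $p_-A_{x+1}-p_+A_x$. Consequently $\langle A_{x_1}\cdots A_{x_n}\rangle$, for $x_1<\dots<x_n$, solves the master equation of the single-species exclusion process with $n$ particles.

Now set

$$
a_x=V\Big(\frac{\xi^{-x}}{1-qz}\Big),\qquad b_x=V\Big(\frac{z\,\xi^{-x}}{1-qz}\Big).
$$

Rule (a) with $f=\xi^{-x-1}(1-qz)^{-2}$ gives $p_+a_{x+1}^2+p_-a_x^2=(p_++p_-)a_xa_{x+1}$. This relation cancels the blocked jumps, so $I_t[a_{x_1}\cdots a_{x_n}]$ solves the backward equation of the same process. By (b) and (c), its initial value is $\mathbf 1_{x_n\le0}$. Solutions of at most exponential growth are unique, so it is the probability that all $n$ particles lie in $x\le0$ at time $t$.

Equations (11) and (12) give $\exp_qZ(0)=\prod_{x\le0}(1+A_x)$, where all products over sites are in increasing order. Hence

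$$
\langle\exp_qZ(0)\rangle=I_t\Big[\prod_{x\in\mathbb Z}(1+A_xa_x)\Big]. \tag{15}
$$

On the right of (15), and in the rest of the proof, $A_x$, $B_x$ and $Z(x)$ are taken at time $0$.

**A local identity.** Let $ba=qab$, $W=a-qb$ and $W_-=a-b$. Write $Z=Z(x)$ and $Z_-=Z(x-1)$, and drop the index of $A_x,B_x$. Then

$$
(1-Bb)\exp_q(ZW)=\exp_q(Z_-W_-)(1+Aa). \tag{16}
$$

To see this, note that (12) gives $(1-b)\exp_qW=\exp_qW_-$ and $\exp_qW=\exp_q(qW_-)(1+a)$. These express $bW^{n-1}$ and $W_-^{n-1}a$ through $W^n$ and $W_-^n$. The two sides of (16), in degree $n$, become

$$
e_n\big[AZ^{n-1}W^n+BZ^{n-1}W_-^n\big],\qquad e_n\big[q^{1-n}Z_-^{n-1}A\,W^n+Z_-^{n-1}B\,W_-^n\big].
$$

They agree because $Z_-A=qAZ$ and $Z_-B=BZ$.

Apply (16) at every $x\le0$ with $(a,b)=(a_x,b_x)$, so that $W=V(\xi^{-x})$ and $W_-=V(\xi^{1-x})$. The factor left over at $x\to-\infty$ tends to $1$, since $|q\xi|<1$ on the contours. Thus (15) equals

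$$
I_t[\Lambda_L\exp_q(UV(1))\Lambda_R],\qquad \Lambda_L=\prod_{-d<x\le0}(1-B_xb_x),\quad\Lambda_R=\prod_{0<x\le d}(1+A_xa_x). \tag{17}
$$

The Taylor coefficients of the moments up to order $t^d$ involve only the sites $-d<x\le d$. So (17) holds up to $O(t^{d+1})$ for every initial state.

**Average over the stationary states.** We use Martin's construction [12, Section 3] (see also [13]), with space reflected and species relabelled. It states that the stationary state is the output of the following stationary queue, whose time runs from right to left.

- Customers of species $2,\dots,N$ arrive according to the stationary state with one species fewer.
- At each site a service occurs independently with probability $r=r_{L,1}$.
- The service is offered to the customers in decreasing order of species. Each accepts independently with probability $1-q$, except that one who has just arrived always accepts.
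- The output is the departing species, or $1$ if the service is unused, or $0$ if there is no service.

Let $Q_k(x)$ count the waiting customers of species $\ge k$ before site $x$ is treated. Let $\chi_k(x)$ indicate that no such customer arrives at $x$. Given all arrivals and the past of the queue,

$$
\mathbb P(\sigma_x\ge1)=r,\qquad \mathbb P(\sigma_x\ge k)=r\big(1-\chi_k(x)q^{Q_k(x)}\big)\quad(k\ge2). \tag{18}
$$

Put $\theta=\theta_{L,1}$ and

$$
G_x=V\Big(\frac{z\xi^{-x}}{\theta+z}\Big),\qquad \tilde a_x=V(f),\quad \tilde b_x=V(zf),\qquad f=\frac{z\xi^{-x}}{(\theta+z)(1-qz)}.
$$

Then $G_x=\tilde a_x-q\tilde b_x$, $G_{x-1}=\tilde a_x-\tilde b_x$ and $b_x=\theta\tilde a_x+\tilde b_x$. Combining (16) with $(Z_-G_{x-1})(B\tilde a_x)=(B\tilde a_x)(ZG_x)$ gives

$$
\exp_q(Z_-G_{x-1})^{-1}(1-B_xb_x)=\big(1+(A_x-\theta B_x)\tilde a_x\big)\exp_q(ZG_x)^{-1}.
$$

Multiply these relations over $x$. By (a) and (12), $\exp_q(UV(1))=\exp_q(UG_0)\exp_q(UV(g_1^L))$, so

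$$
\exp_q(Z(-d)G_{-d})^{-1}\Lambda_L\exp_q(UV(1))=\prod_{-d<x\le0}\big(1+(A_x-\theta B_x)\tilde a_x\big)\,\exp_q(UV(g^L_1)). \tag{19}
$$

Write $\simeq$ for equality under $I_t[\,\cdot\,S]$, for all $S$, up to $O(t^{d+1})$. By (b), the first factor on the left of (19) can be dropped in this sense.

By (18), the conditional mean of $A_x-\theta B_x$ is

$$
-\theta\sum_{k\ge2}u_k\,\chi_k(x)\,q^{h_k(x)+Q_k(x)} .
$$

The exponent equals $Q_k(0)$ plus the number of arrivals of species $\ge k$ in $(x,0]$. It does not depend on the outputs in that interval. We can therefore average the factors of the product one at a time, from $x=-d+1$ to $x=0$. The result does not contain $u_1$.

Set $\mathcal T=\langle\Lambda_L\rangle\exp_q(UV(1))$. Splitting $u_1$ off the last factor of (19) by (12), we obtain

$$
\mathcal T\simeq\mathcal T|_{u_1=0}\,\exp_q(u_1V(g_1^L)).
$$

Here $\mathcal T|_{u_1=0}$ is the same object for the process in which species $0$ and $1$ are merged. Its initial state is again stationary and ergodic. Induction on $N$ gives $\mathcal T\simeq\Pi_L$.

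The right half-line follows from the symmetry $\sigma_x\mapsto N-\sigma_{1-x}$. Accompany it by the anti-automorphism $u_k\mapsto u_{N+1-k}$, $f(z)\mapsto f(1/(qz))$. This preserves (a) and sends $\xi$ to $1/(q\xi)$. It maps $-B_xb_x$ to $A_{1-x}a_{1-x}$, and $\Pi_L$ to $\Pi_R$. With (c) in place of (b), the same argument replaces $\exp_q(UV(1))\langle\Lambda_R\rangle$ by $\Pi_R$.

The two halves are independent and $d$ is arbitrary, so both sides of (14) have the same Taylor series in $t$. The right side is entire. The left side is real analytic for $t\ge0$, because $m$ applications of the generator to $\prod_kq^{n_kJ_k}$ give at most $C^mm!$ times this observable. This proves Proposition 3. ∎

**Explicit form.** Let $\mathcal M(\mathbf n)=\langle\prod_kq^{n_kJ_k}\rangle$, and list the indices with multiplicity as $k_1\le\dots\le k_n$. Give each $i$ a type $s_i\in\{R,O,L\}$, ordered by $R<O<L$, and put $g_k^O=-1$. Nest the contours from the outside inwards in the lexicographic order of $(s_i,i)$. Then

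$$
\mathcal M(\mathbf n)=\sum_{\mathbf s}q^{-\operatorname{inv}(\mathbf s)}\oint\!\cdots\!\oint\prod_{\rm pairs}\frac{z_{\rm out}-z_{\rm in}}{z_{\rm out}-z_{\rm in}/q}\prod_ig^{s_i}_{k_i}(z_i)E_t(z_i)\frac{dz_i}{2\pi iz_i}, \tag{20}
$$

where $\operatorname{inv}(\mathbf s)$ counts the pairs $i<j$ with $s_i>s_j$ or $s_i=s_j=O$.

This is the coefficient of $u_N^{n_N}\cdots u_1^{n_1}$ in (14), divided by $\prod_ke_{n_k}$. The $OO$ pairs come from $\exp_q(v)^{-1}=\sum_mq^{-m(m-1)/2}e_m(-v)^m$. Inversions with $k_i\ne k_j$ come from reordering the $u$'s. Those with $k_i=k_j$ come from $e_ae_be_c/e_{a+b+c}$, which is the $q^{-1}$-multinomial coefficient.

## 3 Weakly asymmetric limit

### 3.1 Convergence of the cumulants

Write $q=e^{-\delta}$, so that $\delta/\varepsilon\to2\nu$, and set $y=z/(z-1)$. Vertical lines in $0<\operatorname{Re}y<1$ correspond to circles through $z=1$ that surround $0$, with the inside on the left. From now on,

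$$
\oint f=\int f(y)\,\frac{dy}{2\pi i\,y(1-y)} .
$$

As $\delta\to0$, we have $E_t\to E$, $g^R_k\to g_k$ and $g_k^L\to g_{N+1+k}$.

Appendix B shows that (20) may be expanded in $\delta$ under the integral, with type $R$ on $\Gamma_R$ and types $O,L$ on $\Gamma_L$. Variables on the same line are slightly displaced according to their nesting.

Thus (20) is the partition function of $n$ weakly interacting particles. Up to $O(\delta)$, their one-body weights are

$$
f_k^R=g_kE,\qquad f^O_k=-E,\qquad f_k^L=g_{N+1+k}E.
$$

Their pair weights are

$$
1+\delta\Big(\frac{z_{\rm in}}{z_{\rm out}-z_{\rm in}}+\mathbf 1_{\text{pair counted in inv}}\Big)+O(\delta^2). \tag{21}
$$

Gaussian integration gives $\oint E=\operatorname{erfc}(\sqrt\tau/2)$ and

$$
\mathcal Z_k^0:=\sum_s\oint f^s_k=\tfrac12E(r_{L,k})\operatorname{erfc}\big(\sqrt\tau(r_{L,k}-\tfrac12)\big)+\tfrac12E(r_{R,k})\operatorname{erfc}\big(\sqrt\tau(\tfrac12-r_{R,k})\big)>0 .
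$$

Expand $\log\mathcal M$ in joint cumulants of the logarithms of the pair weights, taken in the normalized product of one-body weights. Only connected graphs contribute. A graph with $v$ vertices is $O(\delta^{v-1})$, and the number of ways to choose its vertices is a polynomial of degree $v$ in $\mathbf n$. Therefore

$$
\log\mathcal M(\mathbf n)\sim\sum_{m\ge1}\delta^{m-1}P_m(\mathbf n),\qquad \deg P_m\le m, \tag{22}
$$

and the top-degree terms come from trees. Multiplied by $\delta$, these terms form a power series in the $\delta n_k$. We call it $2\nu F$, with

$$
\delta n_k=\lambda_{k-1}-\lambda_k .
$$

The joint cumulants of the variables $q^{J_k}$ are also sums over connected graphs, so those of order $m$ are $O(\delta^{m-1})$. It follows that $\langle(q^{J_k}-\mathcal Z_k^0)^{2m}\rangle=O(\delta^m)$ for every $m$. In addition, $|J_k|$ is dominated by a Poisson variable of mean $O(\delta^{-2})$.

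The moments of $\log q^{J_k}=-\delta J_k$ can thus be computed, to any order in $\delta$, by Taylor expansion around $\mathcal Z^0_k$. That expansion is obtained by differentiating the binomial series of $\prod_k(q^{J_k})^{n_k}$ at $\mathbf n=0$. Hence the cumulants of the $-\delta J_k$ are the termwise derivatives of (22) at $\mathbf n=0$. This proves (8) for the series $F$, which we now compute.

### 3.2 Saddle-point equations

Label particle $i$ by $\ell=\lambda_0-\delta i$. The index $k$ then occupies the segment from $\lambda_{k-1}$ to $\lambda_k$, and $\delta\sum_i$ becomes $-\int d\ell$.

Let $\varphi^s(\ell,y)$ be the leading one-particle marginal, normalized by $\sum_s\oint\varphi^s=1$. Decompose $\varphi=\varphi_++\oint\varphi+\varphi_-$. Here $\varphi_+$ is holomorphic on the left and vanishes at $y=0$, while $\varphi_-$ is holomorphic on the right and vanishes at $y=1$.

Join three copies $R,O,L$ of the path $\lambda_0\to\dots\to\lambda_N$ into one chain, and define

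$$
\hat X^s(\ell)=\exp\int_{\text{after }(s,\ell)}\varphi_-,\qquad \hat Y^s(\ell)=\exp\int_{\text{before }(s,\ell)}\varphi_+,\qquad \mu_s(\ell)=\int_{\lambda_0}^\ell\oint\varphi^s .
$$

Now add one particle with prescribed label, type and position. This multiplies the partition function by the particle's own weight and by the average of $e^{\mathcal W}$, where $\mathcal W$ is the sum of the logarithms of its pair weights.

By the graph counting above, the $m$-th cumulant of $\mathcal W$ is $\delta^{m-1}$ times a series in $\delta$ and the rescaled labels. Only the mean contributes at leading order. With (21), this gives the identity of power series

$$
\varphi^s=\frac{f_k^s\,e^{-H_s}}{\mathcal Z_k\hat X^s\hat Y^s}, \tag{23}
$$

where the pairs counted in $\operatorname{inv}$ produce

$$
H_R=\ell-\lambda_0-\mu_R(\ell),\qquad H_L=\lambda_N-\ell-\mu_L(\lambda_N)+\mu_L(\ell),\qquad H_O=H_R+H_L .
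$$

The normalization $\mathcal Z_k$ is the leading part of $\mathcal M(\mathbf n+\mathbf e_k)/\mathcal M(\mathbf n)$. It is therefore constant on the $k$-th segment, and

$$
\log\mathcal Z_k=-2\nu\sum_{\alpha\ge k}\partial_{\lambda_\alpha}F. \tag{24}
$$

**Analyticity.** Parametrize each segment by $[0,1]$, and regard $\varphi^s$ as a continuous path of Hölder functions on its circle. The projections $\varphi\mapsto\varphi_\pm$ are bounded in Hölder norm. The right side of (23), normalized to total mass one, is analytic in $(\varphi,\boldsymbol\lambda)$ and is independent of $\varphi$ at $\boldsymbol\lambda=0$. So the formal solution is unique, and it converges by the implicit function theorem. In particular $F$ is analytic, and it suffices to check (4)–(6) for small real $\lambda_0>\dots>\lambda_N$.

**Integration along the chain.** Put $w=e^\ell$, $\bar X=e^{H_R}$, $\bar Y=we^{H_L}$ and $v=e^{\mu_O(\lambda_N)-\mu_O(\ell)}$. Define

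$$
(X^R,Y^R)=(\bar X\hat X^R,\,w\hat Y^R),\quad (X^O,Y^O)=(v\hat X^O,\,\hat Y^O),\quad (X^L,Y^L)=(\hat X^L,\,\bar Y\hat Y^L).
$$

In each case $\varphi^s=\partial_\ell\log(Y^s/X^s)$. For $s=R,L$, equation (23) becomes

$$
X^s\partial_wY^s-Y^s\partial_wX^s=f^s_k/\mathcal Z_k. \tag{25}
$$

Differentiating gives $\partial_w^2X^s/X^s=\partial_w^2Y^s/Y^s$. By Liouville's theorem, this ratio does not depend on $y$. It vanishes, because $Y^R=w$ at $y=0$ and $X^L=1$ at $y=1$. Hence $X^s$ and $Y^s$ are affine in $w$ on each segment.

Define $(X_\alpha,Y_\alpha)$ and $(X_{N+1+\alpha},Y_{N+1+\alpha})$ as the values of $(X^R,Y^R)$ and $(X^L,Y^L)$ at $\ell=\lambda_\alpha$. They satisfy (5). By (25), they satisfy (4) for $j\ne N+1$, with

$$
c_k=(e^{\lambda_k}-e^{\lambda_{k-1}})/\mathcal Z_k .
$$

Together with (24), this is (7).

For type $O$, set $\zeta=\oint E/(\hat X^O\hat Y^O)$. Then $\oint\varphi^O=-w\zeta/(\mathcal Z_k\bar X\bar Y)\neq0$, so $v$ can serve as the parameter. Equation (23) reads

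$$
X^O\partial_vY^O-Y^O\partial_vX^O=-E/\zeta .
$$

Differentiating shows that $(\partial_v^2+(\partial_v\log\zeta)\partial_v)$ acts on $X^O$ and $Y^O$ by the same multiplier, again independent of $y$. The multiplier is $0$ at $y=0$ and $(\partial_v\log\zeta)/v$ at $y=1$. So $\zeta$ is constant, and $X^O,Y^O$ are affine in $v$.

The parameter $v$ runs from $e^{-\lambda_N}\bar X_N\bar Y_0$ to $1$. Comparing the two endpoints gives

$$
X_NY_{N+1}-X_{N+1}Y_N=(\bar X_N\bar Y_0-e^{\lambda_N})\,E/\zeta .
$$

This is (4) for $j=N+1$, together with (6) for $\alpha=0$.

Finally, the normalization $\sum_s\oint\varphi^s=1$ reads $\bar X\partial_w\bar Y-\bar Y\partial_w\bar X=\zeta/\mathcal Z_k$. Since $\bar X$ and $\bar Y$ are affine on each segment, the remaining equations (6) follow.

**Uniqueness.** Apply $\oint$ to the first-order terms of (4), and use (5) and (6). This gives

$$
c_k=\frac{\lambda_k-\lambda_{k-1}}{\mathcal Z_k^0}+O(\lambda^2),\qquad c_0=-\sum_{k=1}^Nc_k+O(\lambda^2). \tag{26}
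$$

In particular $c_0\not\equiv0$. Divide equation $j=N+1$ by $X_{N+1}Y_{N+1}$, integrate, and compare with (6). The result is $\zeta=\bar Y_0\oint E/(X_{N+1}Y_{N+1})$.

Let $\Delta$ denote the lowest-order difference of two solutions $(X,Y,c)$. The computation leading to (26) gives $\mathcal Z_k^0\Delta c_k=0$, and then $\Delta c_0=0$. By (4), $\Delta X_{j-1}-\Delta X_j=\Delta Y_{j-1}-\Delta Y_j$, so these differences are constants. Conditions (5) force them to vanish. This proves Theorem 1. ∎

### 3.3 Reduction to a scalar Riemann–Hilbert problem

Under the hypothesis of Theorem 2, the lines in every tree integral can be moved to $\Gamma$ without crossing a pole or changing the nesting. Section 3.2 then applies on $\Gamma$. For small $\boldsymbol\lambda$, the $X_j$ and $Y_j$ are holomorphic and without zeros on their respective sides.

For $i\le j$, put $D_{ij}=(X_iY_j-X_jY_i)/E$. Divide (4) by $Y_{j-1}Y_j$, or by $X_{j-1}X_j$, and sum. Both sums telescope:

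$$
D_{ij}=Y_iY_j\sum_{i<l\le j}\frac{c_lg_l}{Y_{l-1}Y_l}=X_iX_j\sum_{i<l\le j}\frac{c_lg_l}{X_{l-1}X_l}. \tag{27}
$$

The first expression is meromorphic to the left of $\Gamma$ and the second to the right. Both are bounded at infinity. So $D_{ij}$ is rational, with at most the simple poles of $g_{i+1},\dots,g_j$.

Set $\omega=e^{-\lambda_0}D_{0M}$. At $y=0$, the first sum in (27) for $D_{0M}$ is, by (6),

$$
\sum_{\alpha}\frac{c_\alpha}{\bar Y_{\alpha-1}\bar Y_\alpha}=\frac1\zeta\sum_\alpha\Big(\frac{\bar X_{\alpha-1}}{\bar Y_{\alpha-1}}-\frac{\bar X_\alpha}{\bar Y_\alpha}\Big)=0 .
$$

The second sum vanishes at $y=1$ in the same way. This proves (9).

With $\Phi=\log(1+\omega E)$, the solution of (9) is

$$
\log X_0=\int_\Gamma\frac{dy'}{2\pi i}\Big(\frac1{y-y'}-\frac1{1-y'}\Big)\Phi(y'),\qquad
\log Y_M=\lambda_N+\int_\Gamma\frac{dy'}{2\pi i}\Big(\frac1{y'-y}-\frac1{y'}\Big)\Phi(y').
$$

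Cramer's rule gives all the other functions:

$$
X_j=\frac{D_{jM}X_0+D_{0j}}{D_{0M}},\qquad Y_j=\frac{D_{jM}e^{\lambda_0}+D_{0j}Y_M}{D_{0M}}. \tag{28}
$$

Only finitely many constants remain unknown. Their equations are (5), (6), the cancellation of poles in (28), and the rational identities $D_{j-1,M}D_{0j}-D_{jM}D_{0,j-1}=c_jg_jD_{0M}$, which restate (4).

Differentiating in $\tau$ multiplies a one-body weight by $-y(1-y)$. Also $\sum_s\int\varphi^sd\ell=\log(e^{-\lambda_0}X_0Y_M)=\Phi$. Hence

$$
\partial_\tau(2\nu F)=\oint y(1-y)\,\Phi,
$$

which is (10).

By (26), $\omega=\sum_kc_k(g_k+g_{N+1+k}-1)+O(\lambda^2)$. All $2N$ poles are thus present for generic small fugacities. The one-variable reduction of the symmetric model does not persist.

### 3.4 Symmetric limit

The function $2\nu F$ depends on $\nu$ and $T$ only through $\tau$. As $\tau\to0$, $E\to1$ in every $L^p$, $p<\infty$, on the image of $\Gamma$ in the $z$-plane. Each Taylor coefficient of the solution of (23) involves finitely many products and Cauchy projections, and the projections are bounded on $L^p$ for $1<p<\infty$. Each coefficient therefore converges to its value for $E=1$.

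For $E=1$, substitution shows that the solution of (4)–(6) is $\zeta=1$, $c_\alpha=e^{\lambda_\alpha}-e^{\lambda_{\alpha-1}}$, $Y_\alpha=e^{\lambda_\alpha}$, $X_{N+1+\alpha}=1$, and

$$
e^{-\lambda_\alpha}X_\alpha=e^{-\lambda_N}+\sum_{k>\alpha}(e^{-\lambda_{k-1}}-e^{-\lambda_k})g_k,\qquad Y_{N+1+\alpha}=e^{\lambda_0}+\sum_{1\le k\le\alpha}c_kg_{N+1+k}.
$$

Thus $\mathcal Z_k\to1$ and $2\nu F\to0$. At $y=\infty$ one finds

$$
e^{-\lambda_0}X_0=\sum_\alpha\rho_{R,\alpha}e^{-\lambda_\alpha},\qquad Y_M=\sum_\alpha\rho_{L,\alpha}e^{\lambda_\alpha}.
$$

Since $\omega$ stays in a fixed finite-dimensional space, it converges there, and $\omega(\infty)\to\omega_{\rm s}$. Setting $y=\frac12+ik/\sqrt\tau$ in (10) gives

$$
\partial_\tau(2\nu F)=\frac1{2\pi\sqrt\tau}\Big(\int_{\mathbb R}\log(1+\omega_{\rm s}e^{-k^2})\,dk+o(1)\Big).
$$

Integration in $\tau$ completes the proof of Theorem 2. ∎

### 3.5 Covariance of the transferred particles

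The covariance is given by the tree with one edge. In (21), $z'/(z-z')=y'(1-y)/(y-y')$. Group type $O$ with $L$ for the first particle and with $R$ for the second. For $k\le l$ this yields

$$
\lim_{\varepsilon\to0}\varepsilon\langle J_kJ_l\rangle_c=\sum_{s,s'\in\{L,R\}}\frac{\epsilon_{ss'}(1-r_{s,k})\,r_{s',l}}{2\nu\mathcal Z_k^0\mathcal Z_l^0}\int_{\Gamma_s}\!\frac{dy}{2\pi i}\int_{\Gamma_{s'}}\!\frac{dy'}{2\pi i}\frac{E(y)E(y')}{(y-r_{s,k})(y'-r_{s',l})(y-y')} .
$$

Here $\epsilon_{RL}=-1$ and the other signs are $+1$. When $s=s'$, the variable $y$ passes to the right of $y'$.

## 4 Conclusion

We have obtained the joint $q$-moments of the multispecies currents at finite time, and all their joint cumulants under weak asymmetry. The scalar Riemann–Hilbert problem of the symmetric model survives. Its coefficient becomes a rational function, and Cantini's variable is the value of that function at infinity in the limit $\nu\to0$.

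Our theorems concern the cumulants and their convergent generating series. We have not proved a large deviation principle, nor computed the conditioned density profiles. Continuing $F$ to large fugacities is a natural next step, since solitonic branches already appear for one species [7].

## Appendix A. A simple example

Take $N=1$, $\lambda_0=0$ and $\lambda_1=\lambda$, and write $r_s=r_{s,1}$. By (9), $\omega=u\,g_1g_3$ for a constant $u$.

Consider (28) with $j=2$. We have $D_{23}=c_1g_3$, and $D_{02}$ is a linear combination of $1$ and $g_1$. Regularity of $X_2$ at $y=1$ and of $Y_2$ at $y=0$ gives $D_{02}=-c_1e^{-\lambda}(1-g_1)$. The condition $X_2(1)=1$, together with (7), then reads

$$
u=(1-e^{-\lambda})\Big(e^\lambda-\frac{r_R(1-r_L)}{r_L(1-r_R)}\Big)e^{2\nu F'(\lambda)} .
$$

Applying $\oint$ to the logarithm of (9) gives

$$
\lambda=\int_\Gamma\frac{dy}{2\pi i\,y(1-y)}\log\Big(1+u\,\frac{r_L(1-r_R)\,y(1-y)}{(r_L-y)(y-r_R)}\,e^{-4\nu^2Ty(1-y)}\Big).
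$$

These are the parametric equations of Krajenbrink and Le Doussal [7] for the current through the origin.

## Appendix B. Expansion of the contour integrals

The singularities of $E_t$ at $1$ and $1/q$ pinch the contours as $\delta\to0$. We handle this with the residue expansion into strings used in [15,19]. The number $n$ of variables is fixed throughout.

**Separating the poles.** Let $\gamma$ be the circle in the $z$-plane that corresponds to $\Gamma_L$. It leaves all the poles of the $g_k^s$ outside. Shrink each $D_i$ to a small circle around $0$ and, for type $R$, fixed nested circles around the points $-\theta_{R,k}$.

Variables on the latter circles stay a fixed distance from all singularities and can be treated as parameters. Call the other variables $z_1,\dots,z_m$, innermost first.

**Strings.** Choose distinct $\beta_i\in(\frac14,\frac34)$. Move $z_m,\dots,z_1$, in that order, to $\gamma_i=q^{-\beta_i}\gamma$. Only the simple poles $z_i=qz_j$ with $j>i$ are crossed.

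The result is a finite sum of integrals over strings $w,qw,\dots,q^{l-1}w$, with $w$ on some $\gamma_j$. Each integrand is the product of $E_t$ along the strings, times a rational function of size $O(\delta^{-n^2})$.

Now replace $E_t$ by any function $\tilde E$ holomorphic near $\gamma$, and start instead from the nested circles $(1-(m+1-i)\sqrt\delta)\gamma$. The same moves cross the same poles. They give the same sum, with $\tilde E$ in place of $E_t$.

**Approximation.** Along a string the product telescopes:

$$
\prod_{j=0}^{l-1}E_t(q^jw)=\exp\frac{t(p_+-p_-)(1-q^l)\,w}{(1-w)(1-q^lw)} .
$$

The contour of $w$ passes vertically between $1$ and $q^{-l}$. Near $1$, the real part of the exponent is therefore at most $-c/(|w-1|^2+\delta^2)$. So the product is $O(\delta^\infty)$ for $|w-1|\le2\delta^{1/4}$.

At points within $O(\delta)$ of $\gamma$ with $|z-1|\ge\delta^{1/4}$, Taylor's formula gives, for any $K$,

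$$
E_t=E^{(K)}+O(\delta^{K+1}),\qquad E^{(K)}=E\,(1+\delta\psi_1+\dots+\delta^K\psi_K).
$$

The $\psi_j$ are rational, with poles only at $z=1$. Hence $E^{(K)}$ is smooth on $\gamma$ and vanishes to infinite order at $1$.

Take for $\tilde E$ the Laurent series of $E^{(K)}|_\gamma$ about the centre of $\gamma$, truncated at degree $\delta^{-1/2}$. Its coefficients decay faster than any power. All derivatives of $\tilde E$ are thus bounded within $O(\sqrt\delta)$ of $\gamma$, and on $\gamma$ they agree with those of $E^{(K)}$ up to $O(\delta^\infty)$.

By Taylor's formula, the string products of $\tilde E$ and of $E_t$ differ by $O(\delta^{K+1})$ everywhere on the contours. The original integral therefore equals the nested integral of $\tilde E$, up to $O(\delta^{K+1-n^2})$.

**Expansion.** On the nested circles, $|z_i-z_j|\ge c\sqrt\delta$. Expanding the rational factors to order $2K$ in $\delta$ leaves a remainder $O(\delta^K)$.

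Each term has a kernel independent of $\delta$, singular near $\gamma^m$ only through poles at $z_i=z_j$. Its ordered boundary value is a distribution on $\gamma^m$, so $\tilde E$ can be replaced by $E^{(K)}$ at a cost $O(\delta^\infty)$. Since $E$ has Gaussian decay in vertical strips of the $y$-plane, this boundary value equals the integral over distinct ordered vertical lines.

For type $R$, the line and the small circles recombine into $\Gamma_R$. As $K$ is arbitrary, this is the expansion used in Section 3.1.
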